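# Operator spectroscopy for 4d SCFTs with $a=c$ at arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the diagonal gaugings of Argyres–Douglas theories $\mathcal D_p(G)$ and adjoint chiral multiplets that have $a=c$. Starting from four properties of $\mathcal D_p(G)$, we derive the low-twist part of the superconformal index for every simply-laced $G$ and every gauging with at least three constituents. All of these indices pass the unitarity test to all orders and for all spins, and we obtain their relevant and marginal operators in closed form. We then study conformal manifolds. Contrary to an earlier claim, the eighteen conformal $\mathcal N=1$ gaugings without adjoint matter have no interacting fixed point at weak coupling. In contrast, gauging three copies of $\mathcal D_p(SU(N))$ gives a conformal manifold whose dimension grows linearly with $p$.

## 1 Introduction

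A candidate infrared fixed point can obey every unitarity bound in its chiral ring and still be inconsistent. The superconformal index gives a sharper test, and it also lists the supersymmetric deformations of the theory [9, 10]. For non-Lagrangian theories, however, the index is rarely available.

This is the situation for the theories with $a=c$ constructed in [1, 2] by gauging the common flavor symmetry of several $\mathcal D_{p_i}(G)$. Kang, Lawrie, Lee and Song [3] computed their indices to finite order in examples built from $\mathcal D_2(SU(3))$, $\mathcal D_3(SU(2))$ and $\mathcal D_5(SU(2))$. They found no violation of unitarity and identified the relevant and marginal operators. The later survey of deformations in [5] focuses on $G=SU(3)$.

New Lagrangians have since been found for $G=SU(2)$ and $SU(3)$ [6, 7], while for general $G$ the problem has been reduced to finding a Lagrangian for $T_G$ [7]. There has also been progress on the Macdonald index [8], but that limit is too coarse for the unitarity test. At arbitrary rank one has the check on chiral operators in [2], and special cases with a Lagrangian dual, such as the flow to $\mathcal N=4$ super-Yang–Mills in [4].

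We show that the full index of $\mathcal D_p(G)$ is not needed. The test depends only on terms of low twist. Once the $a$-maximizing R-symmetry is bounded, $\mathcal N=2$ representation theory leaves a single unknown coefficient that could spoil the test, and a known renormalization group flow fixes it. For every gauging with at least three constituents we obtain the following results.

1. The index contains no unitarity-violating term and no free-field term, at any order or spin.
2. The relevant and marginal operators are given by the generating function (5.5).
3. The weakly coupled conformal manifolds of all twenty-three conformal gaugings are determined. Eighteen of them contain no interacting theory, which corrects a conclusion of [2, 3].

The derivation rests on the four inputs stated in Section 4.1. It does not cover gaugings of exactly two $\mathcal D_p(G)$ without adjoint matter.

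In Section 2 we bound the infrared R-symmetry, and in Section 3 we restate the unitarity test in terms of a filtration. Section 4 determines the required part of the index of $\mathcal D_p(G)$, and Section 5 performs the gauging. Section 6 treats conformal manifolds, and Section 7 collects the results.

## 2 SCFTs with $a=c$ and their R-symmetry

Let $G$ be simple and simply-laced, with dual Coxeter number $h$. We couple $n\ge1$ theories $\mathcal D_{p_i}(G)$ and $n_a$ adjoint chirals $\phi_\nu$ to an $\mathcal N=1$ vector multiplet. We take $p_i\ge2$ and $\gcd(p_i,h)=1$, and we require
$$
\sum_i\Big(1-\frac1{p_i}\Big)+n_a\le3,\qquad n+n_a\ge3 . \tag{2.1}
$$
The first condition says that the gauging is asymptotically free or conformal, and it forces $n_a\le2$. The $\mathcal N=2$ theories $\widehat\Gamma(G)$ with $a=c$ have the same index as the conformal gaugings with $n_a=1$. We write $(p_1,\dots,p_n)$ for a gauging with $n_a=0$.

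Let $I_3$ and $r$ be the $\mathcal N=2$ R-charges, normalized so that Coulomb branch operators have $\Delta=r$. The trial R-symmetry acts on the $i$th block as $2\xi_ir+2\tau_iI_3$, with $\tau_i=1-\xi_i$, and we set $R(\phi_\nu)=2f$. Define
$$
\eta_i=\xi_i/p_i,\qquad \theta_i=\xi_i-\eta_i,\qquad \sigma=1-2f .
$$
The anomaly coefficients in [2] give the constraint $\Theta:=\sum_i\theta_i+n_a\sigma=1$ and
$$
\frac{32\,a}{9\dim G}=1+\sum_i\Big(1-\frac1{p_i}\Big)\big[(2p_i-1)\xi_i\tau_i^2-\xi_i^3\big]-n_a\sigma^3 .
$$
With a Lagrange multiplier $L$, the conditions for $a$-maximization [13] are
$$
L_{p_i}(\xi_i)=L=3\sigma^2,\qquad L_p(\xi)=3\xi^2+(2p-1)(1-\xi)(3\xi-1).
$$

On $[\frac13,\frac23]$ the function $L_p$ increases from $\frac13$ to $\frac{2p+3}{3}\ge\frac73$, and it is nondecreasing in $p$. Each $L\in[\frac13,\frac73]$ therefore determines $\xi_i\in[\frac13,\frac23]$ and $\sigma>0$, and $\Theta(L)$ is increasing. By (2.1), $\Theta(\frac13)\le1$. Moreover,
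$$
\theta_i=\tfrac13\quad\Longleftrightarrow\quad L=\frac{5p_i-3}{3p_i-3}\in\big(\tfrac53,\tfrac73\big]. \tag{2.2}
$$
Hence $\Theta(\frac73)\ge1$, with equality only for $(2,2,2)$, and $\Theta=1$ has a solution in this interval. The Hessian is negative there. Since a cubic has at most one strict local maximum, this solution is the superconformal R-symmetry.

It obeys the following bounds.

- **(B1)** $\frac13\le\tau_i\le\frac23$, and $\tau_i=\frac13$ only for $(2,2,2)$.
- **(B2)** $\tau_i+2\eta_i>\frac23$ and $2\tau_i+\eta_i\ge1$, with equality only for $(2,2,2)$.
- **(B3)** $\tau_i+\eta_i>\frac23$ unless $(n,n_a)=(3,0)$.
- **(B4)** If $n_a\ge1$, then $\tau_i>\frac12$ and $\frac15<f\le\frac13$. If $n_a=2$, then $f>\frac14$.

The first bound follows from $L\le\frac73$.

The first inequality of (B2) is automatic for $p\le3$. For $p\ge4$ it is saturated at $\xi=p/(3p-6)$, where $L_p>3\xi^2+4(1-\xi)\ge\frac83$. The second is saturated at $\xi=p/(2p-1)$, where
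$$
L_p=\frac{3p^2}{(2p-1)^2}+\frac{p^2-1}{2p-1}.
$$
This equals $\frac73$ for $p=2$ and exceeds $\frac34+\frac85>\frac73$ for $p\ge3$.

At $L=\frac32$ every $\theta_i$ is at least $\frac14$. Indeed $L_2(\frac12)=\frac32$ and $L_3(\frac38)<\frac32$, while $\theta_i\ge\frac14$ always holds for $p_i\ge4$. So $n\ge4$ implies $L\le\frac32$.

At $L=1$ we have $\sigma=1/\sqrt3$. We also have $\theta_i=\frac12(1-1/\sqrt3)$ for $p_i=2$, and the larger value $\theta_i\ge\frac29$ otherwise. So $n_a\ge1$ implies $L\le1$, which gives $\sigma\le1/\sqrt3\le\tau_i$. For $n_a=2$ we have $2\sigma\le1-\theta_1\le\frac56$. This proves (B4). Finally, (B3) follows from (2.2) and $\tau_i+\eta_i=1-\theta_i$.

## 3 Unitarity and superconformal indices

We use the conventions of [3], in which $I=\operatorname{Tr}(-1)^Ft^{3(R+2j_2)}y^{2j_1}$, with flavor fugacities implicit. Put
$$
H_\ell=t^{3\ell}\chi_{\boldsymbol{\ell+1}}(y),\qquad D=1-H_1+t^6,\qquad \widehat I=D\,(I-1).
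$$
Then $1/D=\sum_\ell H_\ell$ and $H_1H_\ell=H_{\ell+1}+t^6H_{\ell-1}$.

We assign to a term $t^\lambda\chi_{\boldsymbol{\ell+1}}(y)$ the *weight* $(\lambda-\ell)/6$, so that $H_\ell$ has weight $\ell/3$. Every term in a product has weight at least the sum of the weights of the factors. We say that a term has the *chiral sign* if its coefficient has sign $(-1)^\ell$. Products of such terms again have the chiral sign.

In this language the test of [9, 10] reads as follows.

- A term of weight below $\frac13$ violates unitarity, and a term of weight $\frac13$ signals a free field.
- A term of weight in $[\frac13,1)$ violates unitarity unless it has the chiral sign.
- A term of weight $1$ with the opposite sign signals a conserved current. This is a flavor current for $\ell=0$, an extra supercurrent for $\ell=1$, and a higher-spin current for $\ell\ge2$.

Terms of higher weight are unconstrained. We write $\equiv$ for equality up to terms of weight greater than one. Knowing $\widehat I$ in this sense settles the test to all orders in $t$.

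We write $A$ for the adjoint character of $G$ and $\langle\,\cdot\,\rangle$ for the singlet part, and we set $d_k=\langle\mathrm{Sym}^kA\rangle$. Thus $d_2=1$, while $d_3=1$ for $SU(N\ge3)$ and $d_3=0$ otherwise. We will also use
$$
\langle\Lambda^2A\rangle=0,\quad \langle A\,\Lambda^2A\rangle=\langle\Lambda^3A\rangle=1,\quad \langle A\,\mathrm{Sym}^2A\rangle=d_3,\quad \langle A^3\rangle=1+d_3 .
$$

## 4 Superconformal indices of $\mathcal N=2$ $\mathcal D_p(G)$ theories

### 4.1 Inputs

The theory $\mathcal D_p(G)$ with $\gcd(p,h)=1$ is a unitary interacting SCFT with one stress tensor. We use four further properties, which we take as given.

**(I1) Coulomb branch** [14]. The Coulomb branch ring is freely generated by $G$-singlets $u_m$ of dimension $1+m/p$. Their multiplicity $\nu_m$ is the number of solutions of $m=pe-hs>0$, with $e$ an exponent of $G$ and $1\le s\le p-1$.

**(I2) Schur sector** [15, 16]. The vertex algebra is the simple affine algebra at level $-h+h/p$. The Schur index is $\mathrm{PE}\big[A\sum_{p\nmid k}q^k\big]$, and the moment map satisfies $\operatorname{Tr}\mu^3=0$ in the Higgs branch ring.

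**(I3) Charge quantization.** Local operators have $I_3+j_1+j_2\in\mathbb Z$ and $r+j_1+j_2\in\frac1p\mathbb Z$. The second condition says that the quantum monodromy has order $p$ [14, 17]. The first says that the flavor symmetry $(-1)^{2I_3+F}$ acts trivially, as it does on the operators in (I1) and (I2). Both are visible in the Lagrangian indices quoted in [3], and we assume them in general.

**(I4) Flow to free fields** [18, 5]. The superpotential $W=u_1$ drives the theory to free chirals in the adjoint of $G$, identified with $\mu$.

Multiplication by $p$ permutes the exponents modulo $h$. For $m<p$, it follows that $\nu_m$ is the multiplicity of $m \bmod h$ as an exponent. Also $\nu_m=0$ when $p$ divides $m$. In particular,
$$
\nu_1=1,\qquad \nu_2=d_3-\delta_{p,2},
$$
where we used that $p=2$ forces $G=SU(2k+1)$.

### 4.2 Short multiplets

We use the same letter for $\mu$ or $\phi$ and for its fugacity. In the variables of [3], set
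$$
\mu=t^4v^2,\qquad x=t^6/\mu,\qquad w=x^{1/p}.
$$
After gauging, these have weights $\tau$, $\xi$ and $\eta$.

Consider the contributions of $\mathcal N=2$ short multiplets to $\widehat I$ [19]. Below, $R$ and $r$ label the superconformal primary.

- A multiplet $\overline{\mathcal E}_r$ contributes $x^{r-1}(x+\mu-H_1)$. Its spinning analogues do not occur in a local SCFT [20].
- By (I2), every Schur operator has $r=0$ and integer conformal weight. A Schur multiplet with $I_3=\rho$ and conformal weight $\rho+\ell$ contributes $\mu^\rho(1-x)(H_\ell-xH_{\ell-1})$, where $H_{-1}=0$.
- The remaining multiplets contribute $\pm\mu^{\rho-\ell/2}x^sH_\ell(1-x)(x+\mu-H_1)$, with $\ell=2j_1$ and $s>0$. For $\overline{\mathcal B}_{R,r(j_1,0)}$ one has $\rho=R\ge\frac12$, $s=r-1-j_1$, and sign $(-1)^\ell$. For $\overline{\mathcal C}_{R,r(j_1,j_2)}$ one has $\rho=R+j_2+1\ge1$ and $s=r+j_2-j_1$.

In the last case (I3) gives $\rho-\ell/2\in\mathbb Z$ and $s=m/p$ with $m\ge1$. The exact index therefore has the form
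$$
\widehat I_p=\sum S_{\rho,\ell}\,\mu^\rho(1-x)(H_\ell-xH_{\ell-1})
+(x+\mu-H_1)\Big[E+(1-x)\sum B_{\rho,\ell,m}\,\mu^{\rho-\ell/2}w^mH_\ell\Big], \tag{4.1}
$$
where
$$
1+xE=\prod_m(1-xw^m)^{-\nu_m}.
$$
The $S_{\rho,\ell}$ are characters of $G$, and the $B_{\rho,\ell,m}$ are virtual characters. Only $\overline{\mathcal B}$ multiplets have $\rho=\frac12$, so $-B_{1/2,\ell,m}$ is a true character, with $\ell$ odd.

We now discard terms of weight greater than one. The monomial multiplying $B_{\rho,\ell,m}$ has weight
$$
\rho\tau+\ell\big(\tfrac13-\tfrac\tau2\big)+m\eta .
$$
By (B1) this is nondecreasing in each label, and the factor $x+\mu-H_1$ adds at least $\frac13$. There are three cases.

- Suppose $\rho\ge1$ and $\ell\ge1$. Then either $\ell\ge2$, or $\ell=1$ and $\rho\ge\frac32$. The monomial has weight greater than $\frac23$, so these terms drop out.
- Suppose $\ell=0$, so that $\rho\ge1$. By (B1) and (B2), only $b\,\mu w(\mu-H_1)$ can survive, where $b=B_{1,0,1}$.
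- Suppose $\rho=\frac12$. The total weight exceeds $\frac23$, so $1-x$ may be replaced by $1$. What remains is
$$
K=(x+\mu-H_1)\sum_{\ell,m}B_{1/2,\ell,m}\,\mu^{(1-\ell)/2}w^mH_\ell ,
$$
which has the chiral sign.

In the Schur sector, $S_{1,0}=A$ and $S_{1,1}=1$ are the flavor current and stress tensor multiplets. There are no higher-spin currents, so $S_{1,\ell}=0$ for $\ell\ge2$. We obtain
$$
\widehat I_p\equiv\mu A+C+F,\qquad C=(x+\mu-H_1)E, \tag{4.2}
$$
$$
F=\mu H_1-t^6(A+1)+\mu^2S_{2,0}+\mu^2H_1S_{2,1}+\mu^3S_{3,0}+K+b\,\mu w(\mu-H_1).
$$
The series $C$ is a singlet with the chiral sign, and its terms have weight greater than $\frac13$. The terms of $F$ have weight at least $\frac23$. Equality holds only for $\mu H_1+\mu^2S_{2,0}$ in the theory $(2,2,2)$.

### 4.3 The remaining coefficients

In the Schur limit, (4.1) reduces to $\sum S_{\rho,\ell}\,q^{\rho+\ell}=(1-q)(I_{\rm Schur}-1)$. Expanding (I2) gives
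$$
S_{2,0}=\mathrm{Sym}^2A-1-\delta_{p,2}A,\qquad \langle S_{3,0}+S_{2,1}\rangle=d_3-\delta_{p,2}.
$$
Together with $\operatorname{Tr}\mu^3=0$, this implies
$$
\langle S_{2,0}\rangle=\langle S_{3,0}\rangle=0,\qquad \langle S_{2,1}\rangle=\nu_2,\qquad \langle AS_{2,0}\rangle=0\ \text{ for }p=2 . \tag{4.3}
$$

The coefficient $b$ could spoil the test, because a $\overline{\mathcal C}_{0,1/p(0,0)}$ multiplet contributes $+\mu wH_1$. We fix its singlet part using (I4). The superpotential imposes $xw=t^6$, that is $w=\mu$, and on this locus
$$
I_p=\mathrm{PE}\big[(\mu-\mu^p)A/D\big],\qquad x=\mu^p,\qquad t^6=\mu^{p+1}.
$$
Comparing the coefficients of $\mu^3H_0$ and of $\mu^2H_1$ with (4.1) gives
$$
\begin{aligned}
S_{3,0}+\nu_2+b-\delta_{p,2}A&=\mathrm{Sym}^3A-\delta_{p,3}A-\delta_{p,2}A^2,\\
S_{2,1}-\nu_2-b+B_{1/2,1,1}&=\Lambda^2A .
\end{aligned}
$$
Taking singlet parts and using (4.3), we find
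$$
\langle b\rangle=0,\qquad \langle B_{1/2,1,1}\rangle=0 . \tag{4.4}
$$
By (B2) and (B3), the $b$ term has weight greater than one unless $(n,n_a)=(3,0)$. The unitarity test and the scalar spectrum therefore need (I4) only in that case.

## 5 $\mathcal N=1$ gaugings at arbitrary rank

Let $\Phi_k$ be the complete symmetric polynomial of degree $k$ in the $\phi_\nu$, and let $\overline\Phi=\sum_\nu\phi_\nu^{-1}$. These vanish when $n_a=0$. The gauged index is
$$
I=\Big\langle I_0\prod_i\big(1+\widehat I_{p_i}/D\big)\Big\rangle,\qquad
I_0=\mathrm{PE}\Big[\frac{\Phi_1-t^6\overline\Phi-H_1+2t^6}{D}A\Big], \tag{5.1}
$$
with the fugacities subject to the anomaly constraint.

### 5.1 The Lagrangian sector

We first show that
$$
D\big(\langle I_0\rangle-1\big)\equiv Z-1+t^6(1-\Phi_1\overline\Phi)+t^6\overline\Phi H_1,
\qquad Z=1+\sum_{k=2}^4d_k(\Phi_k-H_1\Phi_{k-1}). \tag{5.2}
$$
The fermion $t^6\overline\Phi$ has weight $1-f$ and needs a charged partner. Only a single scalar or gaugino is light enough, which gives the two terms containing $\overline\Phi$. The term $+t^6$ comes from $\operatorname{Tr}W^\alpha W_\alpha$.

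In all other terms we may set $H_\ell=H_1^\ell$ and $D=1-H_1$. We proceed by spin, using (B4) to limit the degree in $\phi$. Write $P=\mathrm{PE}[\Phi_1A]$.

- For $\ell=0$ we need degree at most four, or three if $n_a=2$. The coefficient is $\langle P\rangle-1=\sum_kd_k\Phi_k$.
- For $\ell=1$ we need degree at most three, or two if $n_a=2$. The coefficient is $(\Phi_1-1)\langle AP\rangle-\langle P\rangle+1$, where
$$
\langle AP\rangle=\Phi_1+(\Phi_1^2-\Phi_2+d_3\Phi_2)+d_4\Phi_3+\cdots .
$$
The cubic term is needed only for $n_a=1$, where it follows from Kostant's formula $\langle AP\rangle=\langle P\rangle\sum_e\phi^e$ [21]. The result is $-\Phi_1-d_3\Phi_2-d_4\Phi_3$.
- For $\ell=2$ we need degree at most one. The coefficient in $\langle I_0\rangle$ is $\langle\Lambda^2A-A\rangle+\Phi_1\langle A(1-2A+\Lambda^2A)\rangle=-\Phi_1$. The factor $D$ cancels it against the $\ell=1$ term.
- For $\ell=3$ we need degree zero. The coefficient is $\langle-\Lambda^3A+A^2-A\rangle=0$.

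This proves (5.2). The same expansion gives
$$
\mu_i\langle AI_0\rangle\equiv\mu_i(\Phi_1+d_3\Phi_2-H_1),\qquad
\mu_i\mu_j\langle A^2I_0\rangle\equiv\mu_i\mu_j\big(1-(1+d_3)H_1\big). \tag{5.3}
$$
A term $\mu_iH_2$ could appear for $(2,2,2)$, but its coefficient is $\langle A(\Lambda^2A-A)\rangle=0$.

### 5.2 The gauged index

Insert (4.2) into (5.1). Apart from (5.2), the terms of $\widehat I$ fall into three groups.

**Terms containing some $F_i$.** By (4.3) and (4.4),
$$
\langle F_i\rangle\equiv\mu_iH_1-t^6+\langle K_i\rangle .
$$
Here the term $\nu_2\mu_i^2H_1$ could survive only for $(2,2,2)$, where $\nu_2=0$. Multiplying $F_i$ by a further factor raises the weight above one, with two exceptions.

- In the theory $(2,2,2)$, the terms $\mu_iH_1+\mu_i^2S_{2,0}$ can multiply $\mu_jA$ or $-H_1A$. The singlet part vanishes by (4.3).
- For $n_a\ge1$, the series $F_i$ can multiply $\Phi_1A$. By (B3) and (B4), only $\Phi_1\langle AK_i\rangle$ survives.

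**Terms containing some $C_i$ and no $F_j$.** Since $C_i$ is a singlet, it must multiply a singlet of weight below $\frac23$. A singlet containing $\mu_jA$ has weight at least $\frac23$. The only options are one factor $C_j$ or one factor $\langle I_0\rangle-1$. Each has weight greater than $\frac13$, so $1/D$ may then be replaced by $1$. Together with $Z-1$, this group sums to $Z\prod_i(1+C_i)-1$.

**Terms built from the $\mu_iA$ and $I_0$.** A single moment map gives the first expression in (5.3). Its term $-\mu_iH_1$ cancels the extra supercurrent $\mu_iH_1$ in $\langle F_i\rangle$. Two moment maps give the second expression in (5.3) multiplied by $1/D$, which is $\mu_i\mu_j(1-d_3H_1)$. Three give $(1+d_3)\mu_i\mu_j\mu_k$.

Adding the three groups, we obtain the main formula:
$$
\boxed{\begin{aligned}
\widehat I\equiv{}&Z\prod_i(1+C_i)-1+(\Phi_1+d_3\Phi_2)\sum_i\mu_i+(1-d_3H_1)\sum_{i<j}\mu_i\mu_j\\
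&+(1+d_3)\sum_{i<j<k}\mu_i\mu_j\mu_k+\sum_i\big\langle(1+\Phi_1A)K_i\big\rangle\\
&-t^6\,(n-1+\Phi_1\overline\Phi)+t^6\overline\Phi H_1 .
\end{aligned}} \tag{5.4}
$$

### 5.3 Unitarity

After the constant term cancels, every term in the first two lines of (5.4) has the chiral sign and weight greater than $\frac13$. This holds whatever the undetermined multiplicities in $K_i$ are. The last line has weight at least one.

Hence, **for every gauging satisfying (2.1), the index contains no unitarity-violating term and no free-field term, at any order in $t$ and any spin.** The statement holds for each flavor monomial separately.

The currents visible in the index are those in the last line. The term $-t^6(n-1+\Phi_1\overline\Phi)$ is the adjoint of the anomaly-free flavor group. The term $t^6\overline\Phi H_1$ has weight $\frac43-f$, so it is an extra supercurrent exactly for the conformal gaugings with $n_a\ge1$. No higher-spin current is visible.

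### 5.4 Relevant and marginal operators

The scalar part of $K_i$ has weight greater than one, so the scalar terms are completely determined. As in [3], we assume that there are no accidental symmetries and remove the flavor currents. The relevant and marginal operators are then counted by the terms of order at most $t^6$ in
$$
\begin{aligned}
&\Big(1+\sum_{k=2}^4d_k\Phi_k\Big)\prod_i\big(1+(x_i+\mu_i)E_i\big)-1\\
&\quad+(\Phi_1+d_3\Phi_2)\sum_i\mu_i+\sum_{i<j}\mu_i\mu_j+(1+d_3)\sum_{i<j<k}\mu_i\mu_j\mu_k .
\end{aligned} \tag{5.5}
$$
Table 1 identifies these operators.

The spectrum stabilizes at finite rank. For $G=SU(N)$, (I1) gives $\nu_m=1$ whenever $m<N$ and $p\nmid m$. Only $m<2p$ contributes to (5.5), so the spectrum is independent of $N$ once $N\ge2\max_ip_i$.

The spinning terms through order $t^6$ are also almost fixed. In this range $K_i$ can contribute only $\langle B_{1/2,1,m}\rangle\,x_iw_i^mH_1$, and (4.4) forces $m\ge2$. Such a term requires $\xi_i+2\eta_i\le\frac12$, and hence $p_i\ge4$. In all other cases (5.4) gives the entire index through order $t^6$.

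### 5.5 Comparison with low rank

For $(2,2,2)$ with $G=SU(3)$ we have $\mu=w=t^2$ and $C\equiv t^4-t^5\chi_{\mathbf 2}+t^6$. Setting $K=0$, equation (5.4) becomes
$$
\widehat I\equiv6t^4-3t^5\chi_{\mathbf 2}+3t^6-3t^7\chi_{\mathbf 2},
$$
in agreement with [3]. In the same way, (5.4) with $K=0$ reproduces through order $t^6$ the twelve indices of [3] that satisfy (2.1).

One higher term printed there is not reproduced, namely $3t^{20/3}v^{-2/3}\chi_{\mathbf 3}$ in the index of $\widehat E_6(SU(2))$. It would be the $wH_2$ component of $K$. That component cannot occur without its partner $-xwH_1$ at order $t^{17/3}$, which is absent in [3], so we regard the term as a misprint.

## 6 Conformal manifolds and conformal gaugings

We use the result of [12], applied to gaugings of $\mathcal N=2$ matter as in [11]. Near a fixed point, the conformal manifold is the quotient of the marginal couplings by the complexified flavor group.

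At a point with a free vector multiplet, one must also include the gauge coupling $g$ and the anomalous symmetries. For $W=\sum_\alpha\lambda_\alpha\mathcal O_\alpha$, each charge $q$ of the ungauged matter gives the leading-order condition
$$
D_q=\sum_\alpha q(\mathcal O_\alpha)|\lambda_\alpha|^2-\kappa g^2\operatorname{Tr}qGG=0,\qquad\kappa>0 .
$$
The relative sign is the usual one between the Yukawa and gauge contributions to an anomalous dimension.

Let $X_i=r_i-I_{3,i}$, and let $T$ count the $\phi_\nu$. Their anomalies are $\operatorname{Tr}X_iGG=-\frac h2(1-1/p_i)$ and $\operatorname{Tr}TGG=n_ah$. With $\hat g=\kappa hg^2/2$, we have
$$
D_{X_i}=\sum_\alpha X_i(\mathcal O_\alpha)|\lambda_\alpha|^2+\Big(1-\frac1{p_i}\Big)\hat g,\qquad
D_T=\sum_\alpha T(\mathcal O_\alpha)|\lambda_\alpha|^2-2n_a\hat g . \tag{6.1}
$$

### 6.1 Conformal gaugings without adjoint chirals

There are eighteen such gaugings [2], and they have $\xi_i=\frac13$. By (5.5), every marginal operator is a product of two Coulomb branch operators, with total charge $X=\sum_iX_i=3$. Summing (6.1) over $i$ gives
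$$
D_X=3\sum_\alpha|\lambda_\alpha|^2+3\hat g .
$$
This is positive definite, so higher-order corrections cannot produce a zero near the origin. All of the couplings are marginally irrelevant. **None of the eighteen gaugings has an interacting fixed point at weak coupling.**

In [2, 3] these gaugings were argued to give interacting SCFTs, because they have more marginal operators than anomaly-free currents. That count omits the D-term of the anomalous $U(1)$. Coulomb branch operators and the gauge coupling contribute to it with the same sign, so they cannot balance.

This conclusion does not depend on (I3) or (I4). A scalar $\mathcal N=1$ chiral operator of an $\mathcal N=2$ SCFT has $\Delta=2I_3+r$ with $r\ge0$. If it is marginal, then $X=3-3I_3$. This is negative only when $I_3=\frac32$ and $r=0$, that is, for a Higgs branch operator of dimension three. There are no such operators, by (I2). Our argument does not address fixed points at strong coupling that are disconnected from $g=0$.

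### 6.2 Conformal gaugings with adjoint chirals

For $n_a=1$, the four solutions are the $\widehat\Gamma(G)$ theories. Their marginal operators are the products $uu'$, the $\operatorname{Tr}\mu_i\phi$, and $\operatorname{Tr}\phi^3$ when $d_3=1$. Since $\sum_i(1-1/p_i)=2$, equation (6.1) gives
$$
D_T+D_X=3\sum|\lambda_{uu'}|^2+3|\lambda_{\phi^3}|^2 .
$$
These couplings must vanish, and the remaining equations set $|\lambda_{\mu_i\phi}|^2=(1-1/p_i)\hat g$. The conformal manifold is therefore just the $\mathcal N=2$ line.

For $n_a=2$, the only solution has $p_1=p_2=2$ and $G=SU(2k+1)$. There are twelve couplings: $g$, three of type $uu'$, four of type $\mu\phi$, and four of type $\phi^3$. The symmetry is $U(1)^2\times U(2)$. The choice
$$
W=\lambda\sum_{i=1}^2\operatorname{Tr}\mu_i\phi_i+\lambda'\sum_{i=1}^2u_{i,1}^2,\qquad |\lambda|^2=2\hat g,\qquad |\lambda'|^2=\tfrac12\hat g,
$$
solves all the D-terms and leaves a finite group unbroken. The conformal manifold has dimension $12-6=6$.

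### 6.3 Asymptotically free gaugings of identical theories

Now take $n_a=0$ and all $p_i=p$, and let $M$ be the number of marginal operators. The charges of these operators under $U(1)^{n-1}$ are permuted by $S_n$, so they sum to zero. If one charge is nonzero, they also span the charge space, because the standard representation of $S_n$ is irreducible. The conformal manifold then has dimension $M-n+1$.

The anomaly constraint gives $\eta=1/\big(n(p-1)\big)$, and $M$ follows from (5.5).

For $n=3$ and $p\ge4$, the marginal operators are the $u_{i,2p-3}$ and the products $u_{i,m}u_{j,m'}$ with $m+m'=p-3$. For $SU(N)$ with $N\ge2p$ there are $3$ of the first kind and $\frac12\big(9(p-4)+3\epsilon\big)$ of the second, where $\epsilon=p\bmod2$. Hence
$$
\dim\mathcal M_c=\tfrac12\,(9p-34+3\epsilon).
$$
The other cases are listed in Table 2. The gauging $(2,2,2,2,2)$ shows an effect that is invisible at low rank. It is isolated for $SU(3)$, but it has a one-dimensional conformal manifold for every odd $N\ge5$.

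## 7 Summary and future directions

Given (I1)–(I4), we have extended the unitarity test of [3] from finitely many low-rank examples to all gaugings satisfying (2.1), and from finite order to all orders. Passing the test is necessary for a unitary fixed point, but it does not prove that one exists. Tables 1 and 2 summarize the operator content and the conformal manifolds.

| Operator | $R/2$ | Multiplicity |
|---|---|---|
| $u_{i,m}$ | $\xi_i+m\eta_i$ | $\nu_m$ |
| $Q^2u_{i,m}$ | $\tau_i+m\eta_i$ | $\nu_m$ |
| invariants of degree $k=2,3,4$ in $\phi$ | $kf$ | $d_k$ per monomial in $\Phi_k$ |
| $\operatorname{Tr}\mu_i\phi_\nu$ | $\tau_i+f$ | $1$ |
| $\operatorname{Tr}\mu_i\phi^2$ | $\tau_i+2f$ | $d_3$ |
| $\operatorname{Tr}\mu_i\mu_j$, $i<j$ | $\tau_i+\tau_j$ | $1$ |
| $\operatorname{Tr}\mu_1\mu_2\mu_3$, $\operatorname{Tr}\mu_1\mu_3\mu_2$ | $1$ | only for $(2,2,2)$ |

*Table 1. The relevant and marginal operators are the entries with $R\le2$, together with those products of operators from the first three rows that have $R\le2$. The last row of $\phi$-invariants needed is $k=4$, and $d_4$ includes the double-trace invariant.*

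| Gauging | $\dim\mathcal M_c$ |
|---|---|
| conformal, $n_a=0$ (eighteen cases) | no weakly coupled interacting fixed point |
| conformal, $n_a=1$ (four cases) | $1$ |
| conformal, $n_a=2$ | $6$ |
| $(2,2,2)$ | $3$, as required by [4] |
| $(3,3,3)$ | $1$ |
| $(p,p,p)$, $p\ge4$, $G=SU(N\ge2p)$ | $\frac12(9p-34+3\epsilon)$ |
| $(2,2,2,2)$ | $3$ |
| $(3,3,3,3)$ | $7+4\nu_5$ |
| $(2,2,2,2,2)$ | $\nu_3$ |

*Table 2. Conformal manifolds.*

The gaugings $(p_1,p_2)$ remain open at general rank, because (B2) fails for them. For $(p,p)$ with $p\ge5$, the coefficient $B_{1,0,2}$ enters below weight one, and (I4) does not determine it. Computing such coefficients, perhaps from the construction of [7], would complete the test. It would also be interesting to apply the weight filtration to the superpotential deformations of [5], where it could replace the explicit $SU(3)$ index.
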